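\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title{Unit coefficients of the Artin--Hasse exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for an odd prime $p$ and large $X$, at least $X^{\sigma_p}$ of the first $X$ coefficients of the Artin--Hasse exponential are $p$-adic units, where $\sigma_p>0$ and $\sigma_p\to1$ as $p\to\infty$. The same bound holds in every arithmetic progression. It follows that these coefficients satisfy no congruence of Ramanujan type modulo $p$, and that Frobenius' divisibility theorem is often sharp for symmetric groups.
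\end{abstract}

\maketitle

\section{Introduction and statement of results}

In this paper we count the coefficients of the Artin--Hasse exponential which do not vanish modulo $p$. This is the series
\begin{equation}
E(x):=\exp\bigg(\sum_{i\ge0}\frac{x^{p^i}}{p^i}\bigg)=\sum_{n\ge0}a(n)x^n .
\end{equation}
The prime $p$ will always be odd. It is classical that the $a(n)$ are $p$-adic integers \cite[Ch.~VII]{Ro}. They satisfy the recurrence
$$
n\,a(n)=\sum_{p^i\le n}a(n-p^i),
$$
but modulo $p$ this does not determine $a(n)$ when $p\mid n$. How the $a(n)$ are distributed $p$-adically is an open problem (see the introduction of \cite{Sc}).

Answering a question of Thakur, Kramer-Miller \cite{KM} proved that the reduction of $E(x)$ modulo $p$ is transcendental over $\F_p(x)$. In particular infinitely many $a(n)$ are units, although transcendence says nothing about their number. Schmidt \cite{Sc} showed that the determinant of $(a(pi-j))_{1\le i,j\le \ell}$ is a unit for every $\ell$. The last row therefore contains a unit, and this gives $\gg\log X$ units $a(n)$ with $n<X$. Avitabile and Mattarei \cite{AM} found relations modulo $p$ among the $a(kp)$ for small $k$, and Clare \cite{Cl} has recently given a modular algorithm for all of the coefficients. We know of no published lower bound for the number of units which is a power of $X$.

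Here we obtain such a bound, with an exponent tending to $1$ as $p$ grows. It is no harder to treat powers of $E(x)$, so for $\alpha\in\Z_p^{\times}$ we write
$$
E(x)^{\alpha}=\sum_{n\ge0}a_\alpha(n)x^n\in\Z_p[[x]].
$$

\begin{theorem}\label{main}
For every odd prime $p$ there is a $\sigma_p>0$ with the following property. If $\alpha\in\Z_p^\times$, $m\ge1$ and $r\in\Z$, then for all sufficiently large $X$ we have
$$
\#\{\,n<X:\ n\equiv r \!\!\pmod m,\ \ a_\alpha(n)\not\equiv0\!\!\pmod p\,\}\ \ge\ X^{\sigma_p}.
$$
For $p\ge23$ we may take
\begin{equation}\label{sigma}
\sigma_p=1-\frac{\log(3\log p)}{\log p}.
\end{equation}
\end{theorem}

There is an interpretation in terms of permutations. Let $t_p(n)$ be the number of elements of $p$-power order in the symmetric group $S_n$, the identity included. By a theorem of Frobenius, $t_p(n)$ is divisible by the order of a Sylow $p$-subgroup of $S_n$.

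\begin{corollary}\label{cor1}
For large $X$ there are at least $X^{\sigma_p}$ integers $n<X$ for which $t_p(n)$ and $n!$ are divisible by exactly the same power of $p$.
\end{corollary}

\noindent {\it Four remarks.}

\noindent 1) Theorem \ref{main} falls short of determining the distribution. One would expect the $a(n)$ to be equidistributed modulo $p$. We do not prove that the units have positive density, we prove nothing about how often $p$ divides $a(n)$, and the method does not cover $p=2$.

\noindent 2) For $m=1$, a short argument using $E(x)E(-x)=1$ gives every exponent below $\frac12$; see \eqref{half}. The main work lies in passing this square-root bound and in treating progressions. The exponent \eqref{sigma} exceeds $\frac12$ for all $p\ge293$.

\noindent 3) For every odd $p$, the theorem shows that there is no congruence of the form $a(mn+r)\equiv0\pmod p$. This may be compared with Subbarao's conjecture that the partition function takes both parities infinitely often in every progression, which was proved by Ono \cite{On} and Radu \cite{Ra}.

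\noindent 4) One of the proofs in \cite{KM} studies the higher derivatives of $E(x)$ modulo $p$. Our Lemma \ref{law} is a quantitative statement about these derivatives, written as a transformation law. The device of annihilating a sparse series by a polynomial in its exponents is familiar from Haj\'os' lemma \cite{Ha} on multiple roots of sparse polynomials. The new step, Proposition \ref{key}, uses a polynomial in the base $p$ digits of the exponents and controls the carries.

\medskip

Congruences involving several neighboring coefficients also fail frequently. Here $a(n):=0$ for $n<0$.

\begin{corollary}\label{cor2}
Let $c,c_0,\dots,c_s$ be integers with $c_0,\dots,c_s$ not all divisible by $p$. Then in any given arithmetic progression there are, for large $X$, at least $X^{\sigma_p}$ integers $n<X$ such that
$$
c_0a(n)+c_1a(n-1)+\dots+c_sa(n-s)\not\equiv c\pmod p .
$$
\end{corollary}

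For example, $a(n)\not\equiv a(n-1)\pmod p$ for at least $X^{\sigma_p}$ values of $n<X$.

Our last application concerns all integral series of the same shape as $E(x)$.

\begin{corollary}\label{cor3}
Suppose that $f(x)=\exp\big(\sum_{i\ge0}c_ix^{p^i}/p^i\big)$, with $c_i\in\Q_p$, has coefficients in $\Z_p$. Then either $f(x)\equiv1\pmod p$, or $\gg X^{\sigma_p}$ of its first $X$ coefficients are units.
\end{corollary}

\section{Sparse series and the proof of Theorem \ref{main}}

We begin with some notation. Let $\F$ be an algebraic closure of $\F_p$. For $f\in\F[[x]]$, let $N(f;X)$ be the number of $n<X$ for which the coefficient of $x^n$ is nonzero. Clearly
$$
N(f+g;X)\le N(f;X)+N(g;X),\qquad N(fg;X)\le N(f;X)N(g;X).
$$
Hence the series with $N(f;X)\le(\log X)^{O(1)}$ as $X\to\infty$ form a subring $\cO$ of $\F[[x]]$, which contains $\F[x]$.

Fix $\alpha\in\Z_p^\times$. We write $\overline E$ and $e$ for the reductions of $E$ and $E^\alpha$ modulo $p$, and we define
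$$
F(x,t):=\prod_{j\ge0}\overline E\big(tx^{p^j}\big)=\sum_{j\ge0}F_j(x)t^j .
$$
For a power $K=p^\kappa$ with $\kappa\ge1$, put
$$
R_K:=\F[t]/(t^K),\qquad u:=\overline E(t)^{1/\alpha}\in R_K .
$$
Since $u=1+t/\alpha+\cdots$, we have $u^K=1$, and $1,u,\dots,u^{K-1}$ is a basis of $R_K$ over $\F$.

The substitution $x\mapsto ux$ does not change the support of a series. Our first lemma says that on $e(x)$ it acts nearly as multiplication by $F$.

\begin{lemma}\label{law}
There is a unit $C$ of $R_K[x]$ such that $C$ and $C^{-1}$ have degree less than $K^3$ and
\begin{equation}\label{laweq}
F(x,t)\,e(x)=C(x)\,e(ux)\qquad\text{in } R_K[[x]].
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda:=\Z_p[t]/(t^K)$. Put
$$
\ell:=\log E(t)=\sum_{j<\kappa}\frac{t^{p^j}}{p^j}\in p^{1-\kappa}t\Lambda,
\qquad U:=E(t)^{1/\alpha}=\exp(\ell/\alpha)\in1+t\Lambda .
$$
The series
$$
\widetilde C:=\frac{E(x)^\alpha}{E(Ux)^\alpha}\prod_{j\ge0}E\big(tx^{p^j}\big)
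$$
lies in $1+x\Lambda[[x]]$. Its logarithm is $\sum_{i\ge0}\gamma_ix^{p^i}$, where
$$
\gamma_i=\sum_{j\le i}\frac{t^{p^j}}{p^j}-\alpha\,\frac{U^{p^i}-1}{p^i}\ \in\ t\Lambda\otimes\Q .
$$
If $i\ge2\kappa$, then the first sum is $\ell$, and so
$$
\gamma_i=-\sum_{\nu\ge2}\alpha^{1-\nu}p^{i(\nu-1)}\frac{\ell^\nu}{\nu!}.
$$
The $\nu$th term has $p$-adic valuation at least
$$
i(\nu-1)-\nu(\kappa-1)-(\nu-1)\ge(\nu-1)(i-2\kappa+1)\ge1 .
$$
Thus $\gamma_i\in p\Lambda$ for $i\ge2\kappa$. As $p$ is odd, $C_1:=\exp\big(\sum_{i\ge2\kappa}\gamma_ix^{p^i}\big)$ lies in $1+px\Lambda[[x]]$. Therefore
$$
C_0:=\widetilde C/C_1=\exp\bigg(\sum_{i<2\kappa}\gamma_ix^{p^i}\bigg)
$$
lies in $1+x\Lambda[[x]]$ and is congruent to $\widetilde C$ modulo $p$. Each $\gamma_i$ is a multiple of $t$ and $t^K=0$, so $C_0$ and $C_0^{-1}$ are polynomials of degree at most $(K-1)p^{2\kappa-1}<K^3$. We take for $C$ the reduction of $C_0$.
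\end{proof}

We next describe the parts of $e(x)$ in residue classes modulo $K$.

\begin{lemma}\label{classes}
There are series $g_r\in\cO$, indexed by $r\in\Z/K\Z$ and linearly independent over $\F[x]$, such that
$$
\sum_{n\equiv r\ (\mathrm{mod}\ K)}a_\alpha(n)x^n= g_r(x)e(x)\qquad\text{in }\F[[x]].
$$
\end{lemma}

\begin{proof}
Let $s_p(n)$ be the sum of the base $p$ digits of $n$. Every exponent occurring in $F_j$ is a sum of $j$ powers of $p$. Hence $F_j\in\cO$, and these exponents have $s_p(n)\le j$. If $s_p(n)=j$, then the digit expansion is the only way to write $n$ as such a sum, and the coefficient of $x^n$ in $F_j$ is $1/\prod_i n_i!\ne0$, where the $n_i$ are the digits.

We claim that the $F_j$ are linearly independent over $\F[x]$. Suppose that $\sum_{i\le j}q_iF_i=0$ with $q_j\ne0$ and all $\deg q_i\le D$. Then $j\ge1$, since $F_0=1$. Let $n=p^b+p^{b+1}+\dots+p^{b+j-1}$. If $b$ is large, then $s_p(n+\delta)>j$ whenever $0<|\delta|\le D$. So for $0\le\nu\le D$, the coefficient of $x^{n+\nu}$ in $\sum q_iF_i$ equals the coefficient of $x^\nu$ in $q_j$. This forces $q_j=0$, a contradiction.

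Now write $C^{-1}F=\sum_r g_ru^r$ with $g_r\in\F[[x]]$. The vector $(g_r)$ is obtained from $(F_0,\dots,F_{K-1})$ by a matrix in $\mathrm{GL}_K(\F[x])$. Its entries therefore lie in $\cO$ and are independent over $\F[x]$. Finally, compare the coefficients of $u^r$ in $e(ux)=C^{-1}Fe(x)$.
\end{proof}

At this point we can justify the second remark. Since $e(x)e(-x)=1$, equation \eqref{laweq} reads $F=C(x)e(ux)e(-x)$. If $K$ is the least power of $p$ exceeding $(p-1)k$, then every $x^n$ with $n<p^k$ occurs in $F$ modulo $t^K$. Thus $p^k\le K^3N(e;p^k)^2$, and
\begin{equation}\label{half}
N(e;X)\gg X^{1/2}(\log X)^{-3/2}.
\end{equation}

To go further, we show that the product of $F$ with any nonzero series independent of $t$ has many terms. Call $\Phi\in\F[[z]]$ \emph{exponential} if
$$
\Phi(z)\equiv\sum_{i<p}\frac{(\mu z)^i}{i!}\pmod{z^p}\qquad\text{for some }\mu\in\F^\times .
$$
For $r\in\Z^k$ we write $|r|:=\sum_jr_j$, and inequalities between vectors are taken coordinatewise. Given integers $2\le h\le p$ and $d\ge0$, define
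\begin{align*}
M_k(h,d)&:=\#\big\{r\in\{0,\dots,h-1\}^k:\ |r|\le d\big\},\\
W_k(h,d)&:=\sum_{\substack{c\in\Z_{\ge0}^k\\ |c|\le d/(p-h+1)}}h^{\#\{j\,:\,c_j\ne0\}} .
\end{align*}

\begin{proposition}\label{key}
Let $\Phi_0,\dots,\Phi_{k-1}$ be exponential, and let $b\in\F[[x]]$ with $b(0)\ne0$. Let $T$ be the number of $n<p^k$ for which the coefficient of $x^n$ in
\begin{equation}\label{product}
b(x)\prod_{j<k}\Phi_j\big(tx^{p^j}\big)
\end{equation}
is nonzero modulo $t^{d+1}$. Then
$$
T\ge M_k(h,d)/W_k(h,d).
$$
\end{proposition}

\begin{proof}
For $v=(v_0,\dots,v_{k-1})\in\Z^k$ put $\pi(v):=\sum_jv_jp^j$. Let $B(v)\in\F$ and $A(v)\in\F[t]$ be the coefficients of $x^{\pi(v)}$ in $b(x)$ and in \eqref{product}, respectively. Both vanish if $\pi(v)<0$. Let
$$
I:=\{h-p,\dots,h-1\},\qquad \cB:=I^k .
$$
The set $I$ consists of $p$ consecutive integers and contains $0$. In particular, $\pi$ is injective on $\cB$. Let $\mu_j$ be the constant attached to $\Phi_j$, and for $r\in\{0,\dots,p-1\}^k$ put
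$$
\langle r\rangle:=\prod_j\frac{(\mu_jt)^{r_j}}{r_j!}.
$$

We first form a version of \eqref{product} in which only the points of $\cB$ take part. For $v\in\cB$, let
\begin{equation}\label{star1}
A^*(v):=\sum_{v'\in\cB,\ v'\le v}\langle v-v'\rangle B(v').
\end{equation}
Write $1/\Phi_j(z)=\sum_i\varphi_{j,i}z^i$. Dividing \eqref{product} by the factors $\Phi_j$ gives the finite sum
$$
B(v')=\sum_{w\in\Z^k,\ w\le v'}t^{|v'-w|}A(w)\prod_j\varphi_{j,v_j'-w_j}.
$$
Inserting this in \eqref{star1}, we find that
\begin{equation}\label{star2}
A^*(v)=\sum_{w\in\Z^k,\ w\le v}t^{|v-w|}A(w)\prod_j\psi_j(v_j,w_j),
\end{equation}
where
$$
\psi_j(v_j,w_j):=\sum_{i\in I,\ w_j\le i\le v_j}\frac{\mu_j^{v_j-i}}{(v_j-i)!}\,\varphi_{j,i-w_j}.
$$
If $w_j\in I$, then $v_j-w_j<p$, and $\psi_j(v_j,w_j)$ is the coefficient of $z^{v_j-w_j}$ in $\Phi_j\cdot\Phi_j^{-1}=1$. Hence a vector $w$ contributes to \eqref{star2} only if
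\begin{equation}\label{agree}
v_j=w_j\quad\text{for all } j\notin J(w),\qquad\text{where } J(w):=\{j:\ w_j<h-p\}.
\end{equation}

Suppose now that $T\,W_k(h,d)<M_k(h,d)$. We construct an auxiliary polynomial. Let $\cW$ be the set of $w\in\Z^k$ such that
$$
w_j<h\ \text{ for all } j,\qquad \sum_j\max(-w_j,0)\le d,\qquad A(w)\not\equiv0\pmod{t^{d+1}}.
$$
For $w\in\cW$ we have $0\le\pi(w)<p^k$, so $\pi$ takes at most $T$ values on $\cW$. Write $w=w^0-pc$ with $w^0\in\cB$ and $c\in\Z_{\ge0}^k$. Then $J(w)=\{j:c_j\ne0\}$, and for $j\in J(w)$ we have
$$
-w_j\ge pc_j-(h-1)\ge(p-h+1)c_j .
$$
Thus $|c|\le d/(p-h+1)$. Moreover $\pi(w)$ and $c$ determine $w$. It follows that
\begin{equation}\label{count}
\sum_{w\in\cW}h^{\#J(w)}\le T\,W_k(h,d)<M_k(h,d).
\end{equation}
Consider the polynomials $L(v)=\sum_rL_rv^r$ over $\F$ which have degree less than $h$ in each variable and total degree at most $d$. They form a space of dimension $M_k(h,d)$. For a given $w$, the requirement that $L$ vanish identically under the substitution \eqref{agree} imposes at most $h^{\#J(w)}$ linear conditions. By \eqref{count}, some $L\ne0$ meets this requirement for every $w\in\cW$.

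Let $d'\le d$ be the total degree of $L$. Among the exponents $r$ with $|r|=d'$ and $L_r\ne0$, let $n$ be the one for which $\pi$ is smallest. Note that $n\in\cB$ and $n\ge0$. We evaluate the sum
$$
S:=\sum_{v\in\cB,\ v\le n}(-1)^{|n-v|}\langle n-v\rangle L(v)A^*(v)
$$
in two ways.

First use \eqref{star2}. It expresses $S$ as an $\F$-linear combination of terms $t^{|n-w|}L(v)A(w)$, where $w\le v\le n$ and \eqref{agree} holds. Since $n\ge0$, we have $|n-w|\ge\sum_j\max(-w_j,0)$. So if such a term were nonzero modulo $t^{d+1}$, then $w$ would belong to $\cW$, and then $L(v)=0$. We conclude that
\begin{equation}\label{vanish}
S\equiv0\pmod{t^{d+1}}.
\end{equation}

Next use \eqref{star1}, with $v'=n-r$ and $v=n-s$. All $r_j$ are less than $p$, and $\langle s\rangle\langle r-s\rangle=\prod_j\binom{r_j}{s_j}\langle r\rangle$. Therefore
$$
S=\sum_{r\ge0,\ n-r\in\cB}\langle r\rangle\,(\nabla^rL)(n)\,B(n-r),
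$$
where $\nabla^r=\prod_j\nabla_j^{r_j}$ and $\nabla_j$ is the backward difference in the $j$th variable. If $|r|=d'$, then $\nabla^rL$ is the constant $L_r\prod_jr_j!$. The coefficient of $t^{d'}$ in $S$ is thus
$$
\sum_{\substack{r\ge0,\ |r|=d'\\ n-r\in\cB}}L_r\,B(n-r)\prod_j\mu_j^{r_j}.
$$
If $r\ne n$ and $L_r\ne0$ here, then $\pi(n-r)<0$, and so $B(n-r)=0$. Only the term $r=n$ remains, and it equals $L_n\,b(0)\prod_j\mu_j^{n_j}\ne0$. This contradicts \eqref{vanish}.
\end{proof}

We now choose the parameters.

\begin{lemma}\label{numbers}
For every odd $p$ there are an integer $2\le h\le p$ and real numbers $\theta>0$ and $\beta>1$ such that, with $d=\lfloor\theta k\rfloor$,
$$
M_k(h,d)/W_k(h,d)\ge\beta^k
$$
for all large $k$. If $p\ge23$, we may take $\beta=p/(2.95\log p)$.
\end{lemma}

\begin{proof}
Let $0<\lambda<1$. Multiplying each term of $W_k(h,d)$ by $\lambda^{|c|-d/(p-h+1)}\ge1$ and summing over all $c$ gives
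\begin{equation}\label{rankin}
W_k(h,d)\le\lambda^{-d/(p-h+1)}\Big(1+\frac{h\lambda}{1-\lambda}\Big)^k .
\end{equation}

For any odd $p$, take $h=2$ and $\theta=\lambda=\frac1{100}$. Then $M_k(2,d)\ge\binom kd\ge100^d$ for large $k$, while $W_k(2,d)\le10^d(101/99)^k$. Since $10^{1/100}>1.023>101/99$, the first claim follows.

For $p\ge23$, take $h=\lceil p/\log p\rceil$, $\theta=(h-1)/2$ and $\lambda=1/(2p)$. The symmetry $r_j\mapsto h-1-r_j$ shows that $M_k(h,d)\ge h^k/2$. We also have
$$
\frac{\theta}{p-h+1}\le\frac1{2(\log p-1)} .
$$
Hence \eqref{rankin} gives
$$
W_k(h,d)^{1/k}\le\exp\Big(\frac{\log p+\log2}{2(\log p-1)}\Big)\Big(1+\frac{p/\log p+1}{2p-1}\Big).
$$
Both factors decrease with $p$, and at $p=23$ they are less than $2.46$ and $1.19$. Their product is less than $2.93$, which proves the second claim.
\end{proof}

Put $\rho:=\log\beta/\log p$. For $p\ge23$ this is larger than the number \eqref{sigma}. For smaller $p$ we set $\sigma_p:=\rho/2$. Thus $0<\sigma_p<\rho$ in every case.

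\begin{lemma}\label{single}
Let $H(x)$ be $e(\zeta x)$ or $e(\zeta x)/e(\zeta'x)$, where $\zeta,\zeta'\in\F^\times$ are distinct. Then for every nonzero $f\in\cO$ we have
$$
N(fH;X)\ge X^{\rho-o(1)}.
$$
In particular, $H$ is not a quotient of two elements of $\cO$.
\end{lemma}

\begin{proof}
In the two cases, let $\Phi_j(z)$ be $\overline E(\zeta^{p^j}z)$ and $\overline E(\zeta^{p^j}z)/\overline E(\zeta'^{\,p^j}z)$, respectively. These series are exponential, with $\mu_j=\zeta^{p^j}$ and $\mu_j=(\zeta-\zeta')^{p^j}$. By Lemma \ref{law}, for each $K$ there is a $C_H\in R_K[x]$ of degree less than $2K^3$ such that
\begin{equation}\label{lawH}
H(x)\prod_{j\ge0}\Phi_j\big(tx^{p^j}\big)=C_H(x)H(ux).
\end{equation}

Given a large $X$, let $k$ be the largest integer with $2p^k\le X$. Take $h$ and $d$ as in Lemma \ref{numbers}, and let $K=p^\kappa$ be the least power of $p$ exceeding $d$. Then $K=O(k)$. Write
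$$
f^KH=x^\nu b,\qquad b(0)\ne0,
$$
so that $\nu=O(k)$. As $f^K$ is a series in $x^K$, it is unchanged by $x\mapsto ux$. Hence \eqref{lawH} gives
$$
b(x)\prod_{j\ge0}\Phi_j\big(tx^{p^j}\big)=u^\nu C_H(x)\,b(ux)\qquad\text{in }R_K[[x]].
$$
The factors with $j\ge k$ are $1$ modulo $x^{p^k}$, and the right side has at most $2K^3N(b;p^k)$ terms of degree less than $p^k$. Proposition \ref{key} now yields
$$
\beta^k\le2K^3N(b;p^k)\le2K^3N(f^KH;X)\le2K^3N(f^{K-1};X)\,N(fH;X).
$$
Finally, $f^{K-1}=\prod_{i<\kappa}(f^{p^i})^{p-1}$ and $N(f^{p^i};X)\le N(f;X)$, so
$$
N(f^{K-1};X)\le N(f;X)^{(p-1)\kappa}=\exp\big(O((\log\log X)^2)\big).
$$
Since $\beta^k\gg X^\rho$, the lemma follows.
\end{proof}

The same estimate holds for sums, by the usual elimination argument for solutions of first-order equations.

\begin{theorem}\label{sums}
Let $\zeta_1,\dots,\zeta_s\in\F^\times$ be distinct, and let $f_1,\dots,f_s\in\cO$ be not all zero. Then the series $G:=\sum_if_i(x)e(\zeta_ix)$ satisfies
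$$
N(G;X)\ge X^{\rho-o(1)}.
$$
\end{theorem}

\begin{proof}
We use induction on $s$, and may assume that all $f_i$ are nonzero. The case $s=1$ is Lemma \ref{single}. Let $s\ge2$ and put $G_i:=f_i(x)e(\zeta_ix)$. For any $K$, Lemma \ref{law} gives $G_i(ux)=\lambda_i\,e(\zeta_ix)$, where
$$
\lambda_i:=f_i(ux)\,C(\zeta_ix)^{-1}F(\zeta_ix,t)\in\cO\otimes_\F R_K .
$$

Suppose that $f_1\lambda_2=f_2\lambda_1$ for every $K$. Then $Q:=G_2/G_1$ satisfies $Q(ux)=Q(x)$ for every $K$. Since $u$ has order $K$, the Laurent series $Q$ lies in $\F((x^K))$ for every $K$, so it is constant. But then $e(\zeta_2x)/e(\zeta_1x)$ is a quotient of elements of $\cO$, contrary to Lemma \ref{single}.

We may therefore fix a $K$ with $f_1\lambda_2\ne f_2\lambda_1$. We have
$$
f_1(x)G(ux)-\lambda_1G(x)=\sum_{i\ge2}(f_1\lambda_i-f_i\lambda_1)\,e(\zeta_ix).
$$
Choose a power of $t$ which occurs in $f_1\lambda_2-f_2\lambda_1$, and let $G'\in\F[[x]]$ be its coefficient in this identity. The right side and the induction hypothesis give $N(G';X)\ge X^{\rho-o(1)}$. The left side gives $N(G';X)\le(\log X)^{O(1)}N(G;X)$.
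\end{proof}

We can now finish the proof of Theorem \ref{main}. After passing to a subprogression, we may assume that $m=Km'$, where $K\ge p$ is a power of $p$ and $p\nmid m'$. By Lemma \ref{classes}, in $\F[[x]]$ we have
\begin{equation}\label{dissect}
\sum_{n\equiv r\ (\mathrm{mod}\ m)}a_\alpha(n)x^n=\frac1{m'}\sum_{\zeta^{m'}=1}\zeta^{-r}g_r(\zeta x)\,e(\zeta x),
\end{equation}
with $g_r$ a nonzero element of $\cO$. Theorem \ref{sums} applies to this series, and $\sigma_p<\rho$. \qed

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
A permutation has $p$-power order exactly when all of its cycle lengths are powers of $p$. The exponential formula therefore gives $t_p(n)=n!\,a(n)$. Now apply Theorem \ref{main} with $\alpha=m=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take $\alpha=1$. We may assume that the progression is $r$ modulo $m$, with $0\le r<m$ and $m=Km'$ as above. Let
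$$
G:=\sum_{n\equiv r\ (\mathrm{mod}\ m)}\bigg(\sum_{i=0}^sc_ia(n-i)\bigg)x^n\in\F[[x]].
$$
By \eqref{dissect}, $G$ is a combination of the $e(\zeta x)$ with coefficients in $\cO$, and the coefficient of $e(x)$ is
$$
\frac1{m'}\sum_{i=0}^sc_ix^ig_{r-i}(x).
$$
This is nonzero by the linear independence in Lemma \ref{classes}. Hence Theorem \ref{sums} applies to $(1-x^m)G$.

The integers to be counted are the exponents occurring in $G^*:=G-cx^r/(1-x^m)$. Since $(1-x^m)G=(1-x^m)G^*+cx^r$, we obtain
$$
2N(G^*;X)+1\ge X^{\rho-o(1)},
$$
and the corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
The Dieudonn\'e--Dwork criterion \cite[Ch.~VII]{Ro} states that a series $f\in1+x\Q_p[[x]]$ has coefficients in $\Z_p$ if and only if $f(x^p)/f(x)^p\in1+px\Z_p[[x]]$. Taking logarithms, we find that $c_0\in\Z_p$ and $c_i\equiv c_{i-1}\pmod{p^i}$ for $i\ge1$. So the $c_i$ converge to some $\gamma\in\Z_p$, and
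$$
f(x)=E(x)^{c_0}\prod_{i\ge1}E\big(x^{p^i}\big)^{(c_i-c_{i-1})/p^i}\equiv E(x)^\gamma\pmod p .
$$
If $\gamma=0$, then $f\equiv1\pmod p$. Otherwise $\gamma=p^j\alpha$ with $\alpha\in\Z_p^\times$, so that $f(x)\equiv E(x^{p^j})^\alpha\pmod p$, and the claim follows from Theorem \ref{main}.
\end{proof}

\end{document}
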